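\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\bn}{\mathbf n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The growth threshold for $x+y=\lfloor\alpha(n)\rfloor$]
{The growth threshold for equations of the form $x+y=\lfloor\alpha(n)\rfloor$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson, Pan and Rodr\'iguez-Mart\'in described the Hardy field functions
$\alpha$ of polynomial growth for which $x+y=\lfloor\alpha(n)\rfloor$ is
solvable in every set of positive upper density. We show that the natural
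boundary of this problem lies at $\exp(\sqrt n)$. If $\beta$ is any Hardy field
function of superpolynomial growth with $\log\beta(x)\ll x^{1/2-\eta}$, then the
density, partition and uniform ergodic theorems hold for $\alpha=\beta^s$, for
almost every $s>0$. The density theorem fails whenever
$\log\alpha(x)\gg\sqrt x$. In particular, for almost every $\theta>1$ it holds
for $\theta^{n^c}$ if and only if $c<1/2$.

The main ingredient is an exponential sum estimate far outside the range of
Vinogradov's method. For any $L$ well-spaced numbers $y_n$ and most $s$, the
sums $\sum_n e(\xi y_n^s)$ cancel simultaneously for all large $\xi$ up to
$\exp(L^{1-\eta})$. Its proof is an entropy argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\overline d(A)=\limsup_N|A\cap[1,N]|/N$ for the upper density of
$A\subseteq\N$, and
\[
\overline d(A_1,A_2)=\limsup_{N\to\infty}\min_{i=1,2}\frac{|A_i\cap[1,N]|}{N}
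\]
for the joint upper density of two sets. Sequences which meet $A+A$ for every
dense set $A$ were studied by Erd\H os and S\'ark\"ozy \cite{ES78,ES77}. The
best known result on the corresponding partition problem is due to Khalfalah and
Szemer\'edi \cite{KS06}, who answered a question from \cite{ESS89} by finding
monochromatic solutions of $x+y=p(n)$ for integer polynomials $p$ which tend to
$+\infty$ and take an even value. Recently Bergelson, Pan and
Rodr\'iguez-Mart\'in settled both problems for all Hardy field functions of
polynomial growth. Their density theorem reads as follows.

\begin{theorem}[\cite{BPR}]\label{BPRthm}
Let $\alpha(x)\to+\infty$ be a Hardy field function of polynomial growth such
that $|\alpha(x)-cp(x)|/\log x\to+\infty$ for all $c\in\R$ and
$p\in\mathbb Q[x]$. If $\overline d(A_1,A_2)>0$, then
\begin{equation}\label{eq}
x+y=\lfloor\alpha(n)\rfloor
\end{equation}
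has a solution with $n\in\N$ and distinct $x\in A_1$, $y\in A_2$.
\end{theorem}

It is also shown in \cite{BPR} that the conclusion fails for functions of
exponential growth. The subject of this paper is the range in between.

Little has been known about that range, because the available exponential sum
estimates stop just above the polynomials. Using Vinogradov's method, Karatsuba
\cite{Ka71} proved that $\exp((\log n)^c)$ is uniformly distributed mod $1$ for
$1<c<3/2$, and Br\"udern and Perelli \cite{BP98} treated a Goldbach version of
\eqref{eq} in the same range. Daskalakis, Mirek and Wierdl \cite{DMW} obtained
estimates which are uniform over all frequencies, and with them a pointwise
ergodic theorem, for $1<c<8/7$. Moreover, uniform distribution can fail for
individual Hardy field functions of intermediate growth
\cite[Theorem 1.6]{B94}.

We place a given function $\beta$ in the family of its powers and discard a null
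set of exponents. Call a Hardy field function $\beta$ \emph{subcritical} if, for
some $\eta>0$,
\begin{equation}\label{subcritical}
\log x\prec\log\beta(x)\ll x^{1/2-\eta}.
\end{equation}
Examples are $x^{\log x}$, $\exp((\log x)^c)$ for any $c>1$, and $\exp(x^c)$ for
$0<c<1/2$.

\begin{theorem}\label{main}
Let $\beta$ be subcritical. For almost every $s>0$, the function
$\alpha=\beta^s$ has the following property. Whenever $A_1,A_2\subseteq\N$
satisfy $\overline d(A_1,A_2)>0$, equation \eqref{eq} has infinitely many
solutions with $n\in\N$ and distinct $x\in A_1$, $y\in A_2$.
\end{theorem}

The null set depends only on $\beta$. For the remaining $s$, therefore, every
finite coloring of $\N$ admits a solution of \eqref{eq} with distinct $x,y$ of
the same color. Taking $A_1=kA$ and $A_2=lA$ with $k,l\in\N$, we also see that
$kx+ly=\lfloor\alpha(n)\rfloor$ is solvable in every set $A$ with
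$\overline d(A)>0$.

The exponent $1/2$ in \eqref{subcritical} is sharp.

\begin{theorem}\label{obstruction}
Let $\alpha(x)\to+\infty$ be a Hardy field function with
$\log\alpha(x)\gg\sqrt x$. Then there is $A\subseteq\N$ with $\overline d(A)>0$
such that \eqref{eq} has no solution with $x,y\in A$ and $n\in\N$.
\end{theorem}

Theorem \ref{obstruction} is the easy direction. It is proved by simultaneous
approximation, in the spirit of the results on sparse intersector sets in
\cite{ES77}. Taking $\beta(x)=\exp(x^c)$ in the two theorems gives:

\begin{corollary}
Let $c>0$. For almost every $\theta>1$, the following are equivalent:
\begin{enumerate}
\item $c<1/2$.
\item Every $A\subseteq\N$ with $\overline d(A)>0$ contains distinct $x,y$ such
that $x+y=\lfloor\theta^{n^c}\rfloor$ for some $n\in\N$.
\end{enumerate}
\end{corollary}

Following \cite{BPR}, we derive Theorem \ref{main} from an ergodic theorem whose
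rate is independent of the system. By a m.p.s.\ we mean a probability space with
an invertible measure-preserving map $T$, and we put $U_Tf=f\circ T$.

\begin{theorem}\label{ergodic}
Let $\beta$ be subcritical. For almost every $s>0$ there is a sequence
$w(N)\to0$ such that, with $\alpha=\beta^s$,
\[
\bigg\|\frac1{\alpha(N)}\sum_{n=1}^N\alpha'(n)U_T^{\lfloor\alpha(n)\rfloor}f
-\frac1{\alpha(N)}\sum_{1\le m\le\alpha(N)}U_T^mf\bigg\|_2\le w(N)\|f\|_2
\]
for every $N$, every m.p.s.\ and every $f\in L^2$.
\end{theorem}

When $\alpha(n)=\exp(sn^c)$, the weights $\alpha'(n)$ are concentrated on about
$N^{1-c}$ terms. These few terms must cancel at about $\exp(sN^c)$ essentially
different frequencies at once. This is provided by the following estimate, which
requires no smoothness of the points $u_n$. Put $e(x)=e^{2\pi ix}$.

\begin{theorem}\label{core}
Let $\eta,\delta\in(0,1)$ and $\sigma\ge1$. There is $A\ge1$ such that the
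following holds for all sufficiently large $L$. Let $0\le u_1<\dots<u_L\le2$
satisfy
\begin{equation}\label{gaps}
\frac1{2L}\le u_{n+1}-u_n\le\frac2L\qquad(1\le n<L).
\end{equation}
Then, for all $s\in[0,\sigma]$ outside a set of measure at most $L^{-3}$,
\begin{equation}\label{corebound}
\bigg|\sum_{n\le L'}e\big(\xi e^{su_n}\big)\bigg|\le\delta L
\quad\text{for all }L'\le L\text{ and }L^A\le|\xi|\le\exp(L^{1-\eta}).
\end{equation}
\end{theorem}

\begin{remark}
The upper limit for $|\xi|$ is nearly optimal. By Dirichlet's theorem, for every
$s$ there is $\xi\in[L^A,10^LL^A]$ such that all the numbers $\xi e^{su_n}$ are
within $1/10$ of integers. For comparison, Vinogradov's method handles each
fixed smooth phase, but only up to about $|\xi|=\exp((\log L)^{3/2})$. Metric
theorems in the tradition of Koksma \cite{Ko35} allow large $\xi$, but their
exceptional set depends on $\xi$.
\end{remark}

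To prove Theorem \ref{core} we study a random function
$\Phi(s)=\sum_pe^{su_{n_p}}$, whose indices $n_p$ are independent and whose
entropy is a large multiple of $\log|\xi|$. There are three steps.
\begin{enumerate}
\item The indices can be recovered from about $(\log|\xi|/\log L)^{1/2}$
derivatives of $\Phi$ at any point. Here we combine Vinogradov's diminishing
ranges with the growth of Chebyshev polynomials, which plays a related role in
\cite{BEK99}.
\item At most points, a \emph{bounded} number of derivatives, known to precision
$1/|\xi|$, already carry nearly all the entropy of $\Phi$. This is the main
step, and it rests on Hermite interpolation at two points.
\item If \eqref{corebound} fails for many $s$, then these derivatives miss a
fixed proportion of the entropy.
\end{enumerate}
Step (2) is a projection theorem in unbounded dimension. In fixed dimension,
submodularity was used for related purposes by B\'enard and He \cite{BH24} and
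by B\'enard, He and Zhang \cite{BHZ25}. The counting lemma behind step (3) is
close to the restricted projection theorem of Gan, Guo and Wang \cite{GGW}. We
prove it directly, freezing the radial variable as Pramanik and Seeger do in
\cite{PS07}.

\begin{remark}
Our argument gives no information about any particular value of $s$. It also
leaves open whether the partition statement, as opposed to the density
statement, holds for typical $\theta^{n^c}$ with $1/2\le c<1$.
\end{remark}

\paragraph{\textbf{Structure of the paper.}}
Section \ref{SecPrelim} contains notation and standard facts. In Section
\ref{SecDensity} we deduce Theorem \ref{main} from Theorem \ref{ergodic}, and in
Section \ref{SecErgodic} we deduce Theorem \ref{ergodic} from Theorem
\ref{core}. Section \ref{SecCore}, which does not involve Hardy fields, contains
the proof of Theorem \ref{core}. Theorem \ref{obstruction} is proved in Section
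\ref{SecObstruction}.

\section{Notation and preliminaries}\label{SecPrelim}

We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$, $f\asymp g$ if $f\ll g\ll f$, and
$f\prec g$ if $f=o(g)$. The distance from $x$ to $\Z$ is $\|x\|$, and
$\E_{x\in E}$ is the average over a finite set $E$. Shannon entropy $H(\cdot)$
is measured in bits, while $\log$ is the natural logarithm. For a set which may
not be measurable, ``measure'' means outer Lebesgue measure.

We use three classical estimates. Let $\varphi$ be real valued on $[0,L]$, with
$L\in\N$. If $\varphi'$ is continuous and monotone and $\|\varphi'\|\ge\mu>0$,
then \cite[Theorem 2.1]{GK91}
\begin{equation}\label{KL}
\sum_{n\le L}e(\varphi(n))\ll\mu^{-1}.
\end{equation}
If $k\ge2$ and $0<\mu\le|\varphi^{(k)}|\le C\mu$, then \cite[Satz 4]{vdC29}
\begin{equation}\label{vdC}
\sum_{n\le L}e(\varphi(n))\ll
CL\Big(\mu^{1/(2^k-2)}+L^{-2/2^k}+(L^k\mu)^{-2/2^k}\Big).
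\end{equation}
Finally, by \cite[Theorem 7.3]{Va97},
\begin{equation}\label{osc}
\int_0^1e(a_1y+\dots+a_dy^d)\,dy\ll_d(1+|a_1|+\dots+|a_d|)^{-1/d}.
\end{equation}

A Hardy field is a field of germs at $+\infty$ of real functions which is closed
under differentiation. Every Hardy field can be enlarged so as to contain all
powers $x^\gamma$ and the logarithms of its positive elements \cite{B81}.
Quotients of its elements have limits in $[-\infty,+\infty]$. Hence
L'H\^opital's rule gives $\lim f_1/f_2=\lim f_1'/f_2'$ whenever $f_2\to+\infty$,
or $f_2\neq0$ and $f_1,f_2\to0$. After changing a subcritical function on a
bounded interval, we assume that it is at least $1$, increasing and $C^1$ on
$[0,+\infty)$.

\begin{lemma}\label{hardy}
Let $\beta$ satisfy \eqref{subcritical} with $0<\eta<1/2$. Put $g=\log\beta$ and
$L=L(N)=\lfloor1/g'(N)\rfloor$.
\begin{enumerate}
\item We have $N^{1/2+\eta}\ll L=o(N)$ and $g(N)=o(L^{1-\eta})$. Also
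$g'(x)=(1+o(1))/L$ uniformly for $x\in[N,N+L]$.
\item If $s>0$ and $\alpha=\beta^s$, then
$\alpha^{(k)}=(1+o(1))(sg')^k\alpha$ for each $k\ge1$.
\end{enumerate}
In particular $\alpha'$ is eventually increasing, $\alpha(n+1)/\alpha(n)\to1$,
and
\begin{equation}\label{weights}
\alpha'(n)=(1+o(1))(\alpha(n)-\alpha(n-1)).
\end{equation}
\end{lemma}

\begin{proof}
L'H\^opital's rule gives $1/x\prec g'\ll x^{-1/2-\eta}$. Applied to
$\log g'\ll\log x$, it gives $g''/g'\ll1/x$. Since
$(1/2+\eta)(1-\eta)\ge1/2$, part (1) follows. Further applications give
$g^{(k)}\ll_kg'/x^{k-1}$ by induction on $k$. Thus $g^{(k)}=o((g')^k)$ for
$k\ge2$, and (2) follows on differentiating $e^{sg}$.
\end{proof}

\section{From the ergodic theorem to additive equations}\label{SecDensity}

The following deduction is the one used in \cite{BPR}.

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{ergodic}]
Put $X=\alpha(N)$ and $B_i=A_i\cap[1,X/2]$. As $\alpha(N+1)/\alpha(N)\to1$,
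there is $c>0$ such that $|B_1|,|B_2|\ge cX$ for infinitely many $N$. Let $r(m)$
be the number of pairs in $B_1\times B_2$ with sum $m$.

Take an integer $P>2X$ and consider $Tx=x-1$ on $\Z/P\Z$, with the uniform
measure. For $0\le m\le X$ we have
$\langle U_T^m1_{-B_2},1_{B_1}\rangle=r(m)/P$, and
$\sum_{m\le X}r(m)=|B_1||B_2|$. So Theorem \ref{ergodic} and the
Cauchy--Schwarz inequality give
\[
\bigg|\sum_{n\le N}\alpha'(n)\,r(\lfloor\alpha(n)\rfloor)-|B_1||B_2|\bigg|
\le w(N)X\sqrt{|B_1||B_2|}.
\]
The sum is therefore $\gg X^2$ for infinitely many $N$. By \eqref{weights}, the
solutions with $x=y$ contribute $O(X)$ to it, and any fixed finite set of
solutions contributes $O(1)$.
\end{proof}

\section{Proof of Theorem \ref{ergodic}}\label{SecErgodic}

The norm of a trigonometric polynomial in a unitary operator is at most the
supremum of that polynomial. So it is enough to prove the following statement.

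\begin{theorem}\label{expsum}
Let $\beta$ be subcritical. For almost every $s>0$, with $\alpha=\beta^s$,
\[
\sup_{\theta\in[0,1]}\bigg|\sum_{n\le N}\alpha'(n)e(\theta\lfloor\alpha(n)\rfloor)
-\sum_{1\le m\le\alpha(N)}e(\theta m)\bigg|=o(\alpha(N)).
\]
\end{theorem}

In this section we assume Theorem \ref{core}. We keep the notation of Lemma
\ref{hardy}, and implied constants may depend on $s$.

\begin{lemma}\label{short}
For almost every $s>0$ the following holds. Given $\delta\in(0,1)$ and $J\ge1$,
there is $K\ge1$ such that, for all large $N$,
\[
\bigg|\sum_{n\le L'}e(\xi\alpha(N+n))\bigg|\le\delta L(N)
\quad\text{whenever }L'\le L(N)\text{ and }\frac K{\alpha(N)}\le|\xi|\le J.
\]
\end{lemma}

\begin{proof}
For large $N$ the numbers $u_n=g(N+n)-g(N)$, $1\le n\le L$, lie in $[0,2]$ and
satisfy \eqref{gaps}. They do not depend on $s$, and
$\alpha(N+n)=\alpha(N)e^{su_n}$. Put $Y=|\xi|\alpha(N)$. By Lemma \ref{hardy},
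$Y\le\exp(L^{1-\eta})$ for large $N$, and $\sum_NL(N)^{-3}<\infty$. Apply
Theorem \ref{core} and the Borel--Cantelli lemma for all integer values of
$\sigma$ and $1/\delta$. For almost every $s$, this proves the required bound in
the range $Y\ge L^A$, where $A$ is independent of $N$.

Now let $K\le Y\le L^A$. We may assume $L'\ge\delta L$. The function
$\varphi(x)=\xi\alpha(N+x)$ satisfies $|\varphi^{(k)}|\asymp_kYL^{-k}$ on
$[0,L]$. If $Y\le L^{1/2}$, then \eqref{KL} bounds the sum by $O(L/K)$.
Otherwise there is $2\le k\le A+2$ with $L^{-3/2}\le YL^{-k}\le L^{-1/2}$, and
\eqref{vdC} bounds the sum by $o(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expsum}]
Fix $s$ as in Lemma \ref{short}. Put $X=\alpha(N)$ and
\[
D_N(\psi)=\frac1X\bigg(\sum_{n\le N}\alpha'(n)\psi(\alpha(n))
-\int_0^X\psi(y)\,dy\bigg).
\]
We first show that, for every $J\ge1$,
\begin{equation}\label{nofloor}
\sup_{|\xi|\le J}|D_N(e(\xi\,\cdot))|\to0.
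\end{equation}
Fix $\delta$, and let $K$ be given by Lemma \ref{short}. If
$|\xi|\le K/(\delta X)$, then $e(\xi y)$ varies by $o(1)$ on each interval
$[\alpha(n-1),\alpha(n)]$ with $n\le N$. So $D_N=o(1)$ by \eqref{weights}.

If $K/(\delta X)\le|\xi|\le J$, the integral is $O(\delta X)$. Let $N_0$ be the
least integer with $\alpha(N_0)\ge\delta X$, and put $N_{j+1}=N_j+L(N_j)$. The
terms with $n\le N_0$ contribute $O(\delta X)$. By Lemma \ref{short} and
summation by parts, the terms with $N_j<n\le\min(N_{j+1},N)$ contribute
\[
\ll\delta L(N_j)\alpha'(N_{j+1})\ll\delta\alpha(N_j).
\]
Since $\alpha(N_{j+1})/\alpha(N_j)=e^s+o(1)$, these contributions add up to
$O(\delta X)$. This proves \eqref{nofloor}.

Next, write $e(\theta\lfloor y\rfloor)=e(\theta y)e(-\theta\{y\})$. Let
$p_\theta$ be the Fej\'er mean of $e(-\theta\{y\})$ of a sufficiently large
order, depending only on $\delta$. Then, for all $\theta\in[0,1]$,
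\[
|e(-\theta\{y\})-p_\theta(y)|\le\delta+2\cdot1_{\|y\|<\delta}\le q(y),
\]
where $q$ is a fixed trigonometric polynomial with mean $O(\delta)$. The
coefficients of $p_\theta$ are at most $1$ in modulus. Applying \eqref{nofloor}
to $e(\theta y)p_\theta(y)$ and to $q$, we get
$|D_N(e(\theta\lfloor\cdot\rfloor))|\le O(\delta)+o(1)$, uniformly in $\theta$.
To finish, note that
$\int_0^Xe(\theta\lfloor y\rfloor)\,dy=\sum_{1\le m\le X}e(\theta m)+O(1)$.
\end{proof}

\section{Proof of Theorem \ref{core}}\label{SecCore}

Throughout this section $L$ is large in terms of $\eta,\delta,\sigma$. We call a
smooth function $\Phi\colon[0,\sigma+1]\to\R$ \emph{admissible} if
$|\Phi^{(k)}|\le k!$ for all $k\ge0$. Put
\[
f_n(s)=L^{-2}e^{su_n}.
\]
Any sum of at most $L$ of the functions $f_n$ is admissible. Let
$B=\lfloor L^{\eta/10}\rfloor$ and $M=\lfloor L/B\rfloor$, and define the
\emph{blocks}
\[
V_p=\{pB+1,\dots,pB+B\}\qquad(0\le p<M).
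\]
For a tuple $\bn=(n_p)$ of indices we write $\Phi_{\bn}=\sum_pf_{n_p}$.

\subsection{Recovering the summands from many derivatives}

\begin{lemma}\label{separation}
There is an absolute constant $C_1\in\N$ with the following property. For every
integer $r$ with $24/\eta\le r\le L^{(1-\eta)/2}$ there is a set of integers
$\I\subseteq[0,L^{1-\eta/2}]$, with $\eta r^2/200\le|\I|\le r^2$, such that
\[
\max_{0\le k\le C_1r}\frac{|\Phi_{\bn}^{(k)}(s)-\Phi_{\bn'}^{(k)}(s)|}{k!}
\ge L^{-C_1r}
\]
for all integers $0\le z<M-\max\I$, all distinct
$\bn,\bn'\in\prod_{p\in\I}V_{z+p}$ and all $s\in[0,\sigma]$.
\end{lemma}

\begin{proof}
Implied constants in this proof are absolute. Put
\[
b=\min(r,\lfloor\log L\rfloor),\quad D=\lfloor r/b\rfloor,\quad
\Lambda=L^{1/b},\quad J=\lfloor\eta bD^2/24\rfloor.
\]
Then $r/2\le bD\le r$ and $\Lambda\ge e$, and either $D=1$ or $\Lambda\le3$.
Define
\[
p_0=bD^2,\qquad h_j=\bigg\lceil\frac{\Lambda p_j}{bD^2}\bigg\rceil,\qquad
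p_{j+1}=p_j+2bh_j,
\]
so that $h_j\ge2$ and $\Lambda/D^2\le bh_j/p_j\le2\Lambda/D^2$. Let $\I$ be the
union of the \emph{layers}
\[
\{p_j+(b+l)h_j:0\le l<b\}\qquad(0\le j<J).
\]
Then $|\I|=bJ$ lies in the stated range. Since
$(1+4\Lambda/D^2)^{D^2}\le\Lambda^{12}$, we have
$\max\I<p_J\le r^2\Lambda^{\eta b/2}\le L^{1-\eta/2}$.

Let $j$ be the last layer on which $\bn$ and $\bn'$ differ. Put $v=u_{zB+1}$ and
$v'=u_{(z+p_j)B+1}$. All points $u_n$ coming from earlier layers lie in
$[v,v']$. Let $\mathcal T_D$ be the Chebyshev polynomial of degree $D$, and put
\[
K(u)=\mathcal T_D\Big(1+2\,\frac{u-v'}{v'-v}\Big).
\]
Then $|K|\le1$ on $[v,v']$. For $y\ge0$ we have $\mathcal T_D'(1+y)\ge D^2$ and
$\mathcal T_D(1+y)\le\exp(D\sqrt{2y})$. If $u$ comes from layer $j$, then
\eqref{gaps} gives $2(u-v')/(v'-v)\in[\Lambda/(2D^2),32\Lambda/D^2]$. Treating
the cases $D=1$ and $\Lambda\le3$ separately for the upper bound, we obtain
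\begin{equation}\label{Ksize}
\sqrt\Lambda\le1+\Lambda/2\le K(u)\ll\Lambda.
\end{equation}
Also $K'(u)\ge D^2L/(p_jB)$ for $u\ge v'$. Let $u\ne u'$ come from the blocks
numbered $l$ and $l'$ in layer $j$. Then $|u-u'|\ge1/(2L)$ and
$|u-u'|\ge|l-l'|h_jB/(4L)$, so
\begin{equation}\label{Ksep}
|K(u)-K(u')|\ge\max\Big(\frac1{2L},\frac{|l-l'|\Lambda}{4b}\Big).
\end{equation}

Let $\mathcal U$ be the set of points from layer $j$ which are used by exactly
one of the two tuples. It has at most two points from each block. Fix
$u_*\in\mathcal U$, from block $l$ say, and for a large absolute integer $C$ put
\[
Q(u)=K(u)^{Cb}\prod_{u'\in\mathcal U\setminus\{u_*\}}\frac{K(u)-K(u')}\Lambda.
\]
We have
\[
\prod_{l'\ne l}\frac{|l-l'|}{4b}=\frac{l!\,(b-1-l)!}{(4b)^{b-1}}\ge(8e)^{-b},
\]
and every factor in this product is at most $1$. Since $b\le\log L$, the bounds
\eqref{Ksize} and \eqref{Ksep} show that $|Q(u_*)|\ge L^{C/2-O(1)}$, and that
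$|Q|\le L^{O(1)}$ on $[v,v']$, with implied constants independent of $C$. The
polynomial $Q$ vanishes on the rest of $\mathcal U$, and the tuples agree on
later layers. Hence we can fix $C$ so that
\begin{equation}\label{Qsum}
\bigg|\sum_{p\in\I}\Big(Q(u_{n_p})e^{su_{n_p}}
-Q(u_{n_p'})e^{su_{n_p'}}\Big)\bigg|\ge1.
\end{equation}
Write $Q(u)=\sum_kq_ku^k$. Its degree is $O(r)$, and $\sum_k|q_k|\le L^{O(r)}$
because $v'-v\ge1/(2L)$. The sum in \eqref{Qsum} equals
$L^2\sum_kq_k(\Phi_{\bn}-\Phi_{\bn'})^{(k)}(s)$. As $k!\le L^{O(r)}$ for
$k\le\deg Q$, the lemma follows.
\end{proof}

\subsection{From many derivatives to boundedly many}

Let $\Phi$ be a random admissible function taking finitely many values. For
$s\in[0,\sigma]$ and integers $a\ge1$ and $\tau$, define
\[
Z_s(a,\tau)=\bigg(\bigg\lfloor2^{\tau-la}\,\frac{\Phi^{(l)}(s)}{l!}\bigg\rfloor
\bigg)_{0\le l\le\tau/a},
\]
which is the empty tuple if $\tau<0$. Informally, $Z_s(a,\tau)$ describes $\Phi$
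to precision $2^{-\tau}$ on an interval of length $2^{-a}$ at $s$. Note that
$Z_s(a,\tau+1)$ determines $Z_s(a,\tau)$. Implied constants in this subsection
are absolute.

\begin{theorem}\label{descent}
Let $\lambda,\kappa,\rho,R\in\N$, and suppose that
$h:=H(\Phi)\ge R\kappa^2\lambda$. Suppose also that any two distinct values
$\Phi_1,\Phi_2$ of $\Phi$ satisfy
\begin{equation}\label{sephyp}
\max_{0\le l\le\rho}\frac{|\Phi_1^{(l)}(s)-\Phi_2^{(l)}(s)|}{l!}
\ge2^{-\rho\lambda}\qquad\text{for all }s\in[0,\sigma].
\end{equation}
Let $k_0\le\kappa$ be a positive integer. Then, for all $s\in[0,\sigma]$ outside
a set of measure at most $2\sigma\kappa2^{-\lambda}$,
\[
H\big(\Phi\mid Z_s(\kappa^2\lambda,R\kappa^2\lambda)\big)
\ll h\Big(\frac1{\sqrt{k_0}}+\frac1R+\frac{\rho k_0}{R\kappa}\Big).
\]
\end{theorem}

The idea is to shrink the interval and increase the precision while keeping
$\tau^2/a$ constant. The number $\tau/a$ of derivatives then decreases, and we
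show that almost no information is lost along the way. We need the following
form of Hermite interpolation.

\begin{lemma}\label{hermite}
Let $\lambda\in\N$ and $2^{-a-\lambda}\le|s_1-s_2|\le2^{-a}$. Let $\tau\ge0$,
$r=\lfloor\tau/a\rfloor+1$ and $0\le j\le r$. Let $W_1$ consist of the first $j$
coordinates of $Z_{s_1}(a,\tau)$, and $W_2$ of the first $r-j$ coordinates of
$Z_{s_2}(a,\tau)$. Then, for every integer $G\ge4\lambda r$,
\[
H(Z_{s_1}(a,\tau-G)\mid W_1,W_2)\le r.
\]
\end{lemma}

\begin{proof}
Let $\Phi_1,\Phi_2$ be values of $\Phi$ which give the same $W_1,W_2$. Put
\[
\Psi(x)=2^\tau(\Phi_1-\Phi_2)(s_1+2^{-a}x),\qquad x_0=2^a(s_2-s_1),
\]
and let $\Pi$ be the Taylor polynomial of $\Psi$ at $0$ of degree $r-1$. Since
$ra\ge\tau+1$, we have $|\Psi^{(r)}|\le r!$, and so
$|(\Psi-\Pi)^{(l)}(x_0)|/l!\le\binom rl$. Therefore the numbers
$\Pi^{(l)}(0)/l!$ for $l<j$, and $\Pi^{(l)}(x_0)/l!$ for $l<r-j$, are at most
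$2^{r+1}$ in modulus.

Consider the list of nodes consisting of $j$ copies of $0$ followed by $r-j$
copies of $x_0$. As $2^{-\lambda}\le|x_0|\le1$, induction on $i$ shows that the
divided differences of $\Pi$ of order $i$ on consecutive nodes are at most
$2^{r+1}2^{(\lambda+1)i}$ in modulus. By Newton's formula, each coefficient of
$\Pi$ has modulus at most
\[
2^{r+1}\sum_{i<r}2^{(\lambda+2)i}\le2^{4\lambda r}\le2^G.
\]
Thus the coordinates of $Z_{s_1}(a,\tau-G)$ for $\Phi_1$ and for $\Phi_2$ differ
by at most $1$. So, given $W_1,W_2$, each coordinate takes at most two values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
We may assume $k_0\ge4$. For $k_0\le k\le\kappa$ put
\[
a_k=k^2\lambda,\qquad T_k=kR\kappa\lambda,\qquad
m_k(s)=\frac1{T_k}\sum_{\tau=0}^{T_k-1}H(\Phi\mid Z_s(a_k,\tau)).
\]

\begin{claim}\label{twopoint}
There is an absolute constant $C$ such that, if $k_0\le k<\kappa$ and
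$2^{-a_k-\lambda}\le|s_1-s_2|\le2^{-a_k}$, then
\[
\sum_{i=1,2}m_{k+1}(s_i)\le\sum_{i=1,2}m_k(s_i)
+2Ch\Big(k^{-3/2}+\frac1{R\kappa}\Big).
\]
\end{claim}

We first deduce the theorem from the claim. Call $s$ \emph{bad at $k$} if
\[
m_{k+1}(s)>m_k(s)+Ch\Big(k^{-3/2}+\frac1{R\kappa}\Big).
\]
By the claim, two bad points in an interval of length $2^{-a_k}$ are within
$2^{-a_k-\lambda}$ of each other. So the points which are bad at $k$ have
measure at most $2\sigma2^{-\lambda}$. If $s$ is not bad at any $k$, then
\[
H(\Phi\mid Z_s(a_\kappa,T_\kappa))\le m_\kappa(s)
\le m_{k_0}(s)+O\big(h(k_0^{-1/2}+R^{-1})\big).
\]
By \eqref{sephyp}, $Z_s(a_{k_0},\tau)$ determines $\Phi$ as soon as
$\tau\ge\rho(a_{k_0}+\lambda)$. Hence
$m_{k_0}(s)\le2h\rho a_{k_0}/T_{k_0}=2h\rho k_0/(R\kappa)$, and the theorem
follows.

We now prove Claim \ref{twopoint}. Write $a=a_k$, $d=a_{k+1}-a_k$, $T=T_k$ and
$T'=T_{k+1}$. Then $a\le T\le h$, and
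\begin{equation}\label{parabola}
1+\frac d{2a}=1+\frac1k+\frac1{2k^2}\le(1+k^{-2})\frac{T'}T.
\end{equation}
Put
\[
\ell=\lceil Tk^{-3/2}\rceil,\qquad G=\lceil12Tk^{-2}\rceil,\qquad r_*=3T/a.
\]
As $T\ge k^2\ge16$, we have $\ell\ll Tk^{-3/2}$, $G\ll Tk^{-2}$ and
$\ell,G\le T$. Abbreviate $Z_i(\tau)=Z_{s_i}(a,\tau)$ and
$F_i(\tau)=H(\Phi\mid Z_i(\tau))$, so that $F_i$ is nonincreasing. For
$\tau\le2T$ the tuple $Z_i(\tau)$ has at most $r_*$ coordinates. Since
$G\ge4\lambda r_*$, Lemma \ref{hermite} applies for all $0\le\tau\le2T$.

\smallskip
\emph{Step 1: choice of a grid.}
Since $\sum_{\tau\in\Z}(F_i(\tau-G)-F_i(\tau+G))\le2Gh$, there is a residue
class $\Gamma$ modulo $\ell$ such that
\[
\sum_{i=1,2}\sum_{\tau\in\Gamma}(F_i(\tau-G)-F_i(\tau+G))
\le\frac{4Gh}\ell\ll hk^{-1/2}.
\]
Let $\tau_0<\dots<\tau_q$ be the consecutive elements of $\Gamma$ with
$\tau_0<0\le\tau_1$ and $\tau_{q-1}<T\le\tau_q$. Then $q\ll k^{3/2}$. For
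$1\le\nu\le q$ put
\begin{align*}
h_i(\nu)&=F_i(\tau_{\nu-1})-F_i(\tau_\nu)
=H(Z_i(\tau_\nu)\mid Z_i(\tau_{\nu-1})),\\
\gamma_i(\nu)&=F_i(\tau_{\nu-1})-F_i(\tau_{\nu-1}+G)
+F_i(\tau_\nu-G)-F_i(\tau_\nu)\ge0.
\end{align*}
By the choice of $\Gamma$,
\begin{equation}\label{guard}
\sum_{i,\nu}\gamma_i(\nu)\ll hk^{-1/2}.
\end{equation}
For $0\le\tau<T$ we have
$F_i(\tau)\ge F_i(\tau_q)+\sum_{\nu:\,\tau_{\nu-1}\ge\tau}h_i(\nu)$. Summing
over $\tau$ gives
\begin{equation}\label{oldmean}
TF_i(\tau_q)+\sum_\nu\tau_\nu h_i(\nu)\le Tm_k(s_i)+\ell h.
\end{equation}

\smallskip
\emph{Step 2: passing to the shorter intervals.}
Let $r_\nu=\lfloor\tau_\nu/a\rfloor+1$. For $0\le j\le r_\nu$, let $W_i(\nu,j)$
consist of the first $j$ coordinates of $Z_i(\tau_\nu)$, and put
\begin{align*}
h_i(\nu,j)&=H(Z_i(\tau_\nu)\mid Z_i(\tau_{\nu-1}),W_i(\nu,j))\\
&=h_i(\nu)-H(W_i(\nu,j)\mid Z_i(\tau_{\nu-1})).
\end{align*}
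The variable $Y_i(t)=Z_{s_i}(a+d,t)$ determines $W_i(\nu,j)$ when
$t\ge\tau_\nu+jd$, because then $t-l(a+d)\ge\tau_\nu-la\ge0$ for all $l<j$. By
the chain rule,
\[
H(\Phi\mid Y_i(t))\le F_i(\tau_q)
+\sum_\nu H(Z_i(\tau_\nu)\mid Z_i(\tau_{\nu-1}),Y_i(t)).
\]
The $\nu$-th summand is always at most $h_i(\nu)$. It is at most $h_i(\nu,j)$ if
$t\ge\tau_\nu+jd$, and it vanishes if $t\ge\tau_\nu+r_\nu d$. Summing over
$0\le t<T'$, we get
\begin{equation}\label{newmean}
T'm_{k+1}(s_i)\le T'F_i(\tau_q)
+\sum_\nu\Big(\tau_\nu h_i(\nu)+d\sum_{j=0}^{r_\nu}h_i(\nu,j)\Big).
\end{equation}

\smallskip
\emph{Step 3: using both points.}
The trivial bound $h_i(\nu,j)\le h_i(\nu)$ would lead to a factor $1+d/a$. To
use \eqref{parabola} we must save a factor $2$ on average. Let $W_1=W_1(\nu,j)$
and $W_2=W_2(\nu,r_\nu-j)$. Lemma \ref{hermite} gives
\[
H(W_1,W_2)\ge H(Z_1(\tau_\nu-G))-r_*.
\]
The same lemma, with $j=0$ and the two points interchanged, gives
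\[
H(Z_1(\tau_{\nu-1}),Z_2(\tau_{\nu-1}))\le H(Z_1(\tau_{\nu-1}+G))+r_*.
\]
(This is trivial if $\tau_{\nu-1}<0$.) Consequently
\begin{align*}
\sum_{i=1,2}H(W_i\mid Z_i(\tau_{\nu-1}))
&\ge H(W_1,W_2\mid Z_1(\tau_{\nu-1}),Z_2(\tau_{\nu-1}))\\
&\ge F_1(\tau_{\nu-1}+G)-F_1(\tau_\nu-G)-2r_*\\
&=h_1(\nu)-\gamma_1(\nu)-2r_*.
\end{align*}
By symmetry, the left side is also at least $h_2(\nu)-\gamma_2(\nu)-2r_*$.
Averaging the two bounds yields
\[
h_1(\nu,j)+h_2(\nu,r_\nu-j)
\le\frac12\sum_{i=1,2}(h_i(\nu)+\gamma_i(\nu))+2r_*.
\]
Sum this over $0\le j\le r_\nu$, note that $r_\nu+1\le\tau_\nu/a+2$ and
$r_\nu+1\le2r_*$, and substitute into \eqref{newmean}:
\begin{align*}
T'\sum_im_{k+1}(s_i)\le{}&\sum_i\Big(T'F_i(\tau_q)
+\Big(1+\frac d{2a}\Big)\sum_\nu\tau_\nu h_i(\nu)\Big)\\
&+2dh+dr_*\Big(\sum_{i,\nu}\gamma_i(\nu)+4qr_*\Big).
\end{align*}
By \eqref{parabola} and \eqref{oldmean}, the first line on the right is at most
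\[
T'(1+k^{-2})\sum_i\Big(m_k(s_i)+\frac{\ell h}T\Big)
\le T'\Big(\sum_im_k(s_i)+O(hk^{-3/2})\Big).
\]
For the second line, we use \eqref{guard} together with
\[
\frac d{T'}\ll\frac1{R\kappa},\qquad\frac{dr_*}{T'}\ll\frac1k,\qquad
qr_*\ll k^{3/2}\frac T{k^2\lambda}\le hk^{-1/2}.
\]
Dividing by $T'$ proves the claim.
\end{proof}

\subsection{Counting biased polynomials}

There are about $Y^{d+1}$ bounded polynomials of degree $d$ at precision $1/Y$.
The next lemma says that few of them correlate with a given frequency function,
however irregular it is. What matters is that the exponent $2$ does not depend
on $d$.

\begin{lemma}\label{fewpolys}
For every $d\in\N$ there is $c=c(d)>0$ such that the following holds for all
large $Y$. Let $E\subseteq[0,1)$ have measure at least $Y^{-c}$, and let
$\xi\colon E\to[Y,2Y]$ and $w\colon E\to\mathbb C$ be functions with $|w|\le1$.
Then there is a finite nonempty set $E'\subseteq E$ with the following property.
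The polynomials $P$ of degree at most $d$, with coefficients in $[-1,1]$, such
that
\[
\big|\E_{x\in E'}w(x)e(\xi(x)P(x))\big|\ge Y^{-c}
\]
can be covered by $Y^2$ balls of radius $1/Y$ in the maximum norm on
coefficients.
\end{lemma}

\begin{proof}
Implied constants depend only on $d$. Put $q=100d^4$,
$b=\lceil Y^{1/q}\rceil$ and $c=1/(20d^2q)$. After passing to a subset of $E$ of
measure at least $Y^{-c}b^{-2d}\ge b^{-2d-1/2}$, we may assume that
$|\xi(x)/Y-\xi_0|\le b^{-2d}$ for a constant $\xi_0\in[1,2]$.

Consider the tree of $b$-adic intervals of depth at most $q+2d$ which meet $E$.
We prune it from the leaves upward. At each depth, sort the nodes by the dyadic
size of their number of children, keep the class carrying the most leaves, and
trim its nodes to the same number of children. This costs a factor $O(\log b)$
at each depth. In the resulting tree every node of depth $i$ has exactly $b_i$
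children, where $\prod_i(b_i/b)\ge b^{-3d}$. Let $E'$ contain one point of $E$
from each leaf. For $0\le i<q$ put $\omega_i=\prod_{l=i}^{i+2d-1}(b_l/b)$. Then
\begin{equation}\label{omegas}
\prod_{i<q}\omega_i\ge b^{-6d^2}.
\end{equation}

For a node $I$, let $F_I(P)=\E_{x\in E'\cap I}w(x)e(\xi(x)P(x))$. Call a set of
polynomials as in the statement \emph{separated on $I$} if any two of them
satisfy $\sup_I|P-P'|\ge1/Y$. Let $N_i(\gamma)$ be the maximum, over nodes $I$
of depth $i$, of the size of a set which is separated on $I$ and on which
$|F_I|\ge\gamma$. On a node of depth $q$ our polynomials are constant up to
$O(1/Y)$, so $N_q(\gamma)\ll Y$. We will show that, for $i<q$ and
$2^{-q}Y^{-c}\le\gamma\le1$,
\begin{equation}\label{recursion}
N_i(\gamma)\ll\gamma^{-5d^2}\omega_i^{-4d^2}N_{i+1}(\gamma/2).
\end{equation}
Together with \eqref{omegas}, this gives
$N_0(Y^{-c})\ll Y^{5d^2qc}b^{24d^4}Y\ll Y^{3/2}$. The lemma follows, since all
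norms on the polynomials of degree at most $d$ are equivalent.

To prove \eqref{recursion}, take $I=[x_I,x_I+b^{-i})$ and a set of polynomials
attaining $N_i(\gamma)$. Each of them has $|F_{I'}|\ge\gamma/2$ for at least a
proportion $\gamma/2$ of the children $I'$ of $I$. So there is one child $I'$
for which this holds for at least $\gamma N_i(\gamma)/2$ of them. By choosing
among these a maximal set separated on $I'$, we find a polynomial $P_0$ and a
subset $\mathcal P$ such that
\[
|\mathcal P|\,N_{i+1}(\gamma/2)\ge\frac\gamma2N_i(\gamma),\qquad
\sup_{I'}|P-P_0|<\frac1Y\quad(P\in\mathcal P).
\]
For $P\in\mathcal P$ put $Q(y)=Y(P-P_0)(x_I+b^{-i}y)$. These polynomials are
$1$-separated in the supremum norm on $[0,1]$. They are bounded by $1$ on a
common interval of length $1/b$, so they and their derivatives are $O(b^d)$ on
$[0,1]$. Hence, for $x\in E'\cap I$,
\[
\xi(x)P(x)=\xi(x)P_0(x)+\xi_0Q(y)+O(b^{-d})
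\]
whenever $x_I+b^{-i}y$ lies in the same node of depth $i+2d$ as $x$. There are
$\omega_ib^{2d}$ such nodes in $I$, and they contain equally many points of
$E'$. It follows that
\[
F_I(P)=\int_0^1W(y)e(\xi_0Q(y))\,dy+O(b^{-d}),
\]
where $W$ does not depend on $P$ and $|W|\le1/\omega_i$. The error is at most
$\gamma/2$ for large $Y$. By the Cauchy--Schwarz inequality and \eqref{osc},
\begin{align*}
\Big(\frac{\gamma\omega_i|\mathcal P|}2\Big)^2
&\le\sum_{Q_1,Q_2}\bigg|\int_0^1e\big(\xi_0(Q_1-Q_2)(y)\big)\,dy\bigg|\\
&\ll\sum_{Q_1,Q_2}(1+\|Q_1-Q_2\|_\infty)^{-1/d}.
\end{align*}
Here we used that $|Q_1-Q_2|\le2$ at some point of $[0,1]$, so that its constant
term is controlled by its other coefficients. The number of $Q_2$ within
distance $\Delta$ of a given $Q_1$ is $O((1+\Delta)^{d+1})$. So the last sum is
$O(|\mathcal P|^{2-1/(d(d+1))})$. Therefore
$|\mathcal P|\ll(\gamma\omega_i)^{-4d^2}$, which proves \eqref{recursion}.
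\end{proof}

\subsection{A coupling lemma}

Lemma \ref{fewpolys} will only give information about an exponentially small
proportion of the tuples $\bn$, whereas Theorem \ref{descent} concerns typical
tuples. The following lemma connects the two.

\begin{lemma}\label{coupling}
Let $\Omega$ be a product of $m$ sets of size $B$, and let
$\mathcal G\subseteq\Omega$ satisfy $|\mathcal G|\ge(\varepsilon B)^m$, where
$\varepsilon>0$. There is a pair of random tuples $\bn,\bn^*$, uniform on
$\Omega$ and on $\mathcal G$ respectively, with the following property. If
$\mathcal A=\{p:n_p=n_p^*\}$ and
$\Theta=(\mathcal A,(n_p,n_p^*)_{p\notin\mathcal A})$, then
\[
H(\bn\mid\Theta)\ge\frac\varepsilon2m\log_2B-m\log_2\frac4\varepsilon.
\]
\end{lemma}

\begin{proof}
We generate the coordinates in order. At step $p$, let $\mu$ be the uniform law
on the $p$-th set. Let $\nu$ be the law of the $p$-th coordinate of a uniform
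element of $\mathcal G$, given that its earlier coordinates are
$n_1^*,\dots,n_{p-1}^*$. Draw $(n_p,n_p^*)$ from the maximal coupling of $\mu$
and $\nu$. That is, they agree with probability $\pi_p=\sum\min(\mu,\nu)$, and
they are independent given that they differ. Then $\bn$ and $\bn^*$ have the
required laws.

Let $D_p=\sum\nu\log_2(\nu/\mu)$. The inequalities of Jensen and of
Cauchy--Schwarz give the Bretagnolle--Huber bound
\[
2^{-D_p}\le\Big(\sum\sqrt{\mu\nu}\Big)^2\le2\pi_p.
\]
By the chain rule,
$\sum_p\E D_p=\log_2(B^m/|\mathcal G|)\le m\log_2(1/\varepsilon)$. So, by
convexity, $\E|\mathcal A|=\sum_p\E\pi_p\ge\varepsilon m/2$.

Given the earlier steps, the mutual information of $n_p$ and $n_p^*$ is at most
$1+\pi_p\log_2B$, as one sees by conditioning on whether they agree. Hence
\[
H(\bn,\bn^*)\ge m\log_2B+\log_2|\mathcal G|-m-\E|\mathcal A|\log_2B.
\]
On the other hand, $H(\Theta)\le m+2(m-\E|\mathcal A|)\log_2B$. The pairs
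$(\bn,\Theta)$ and $(\bn,\bn^*)$ determine each other, so
$H(\bn\mid\Theta)=H(\bn,\bn^*)-H(\Theta)$, and the bound follows.
\end{proof}

\subsection{Conclusion of the proof}

Put $\varepsilon=\delta/16$. We say that a block $V_p$ is \emph{biased} for
$(s,\xi)$ if $|\E_{n\in V_p}e(\xi f_n(s))|\ge4\varepsilon$. We will choose
constants $k_0$, $R$ and $A$, in this order, depending only on $\eta$ and
$\delta$.

Let $t$ be an integer with $A\log_2L\le t\le2L^{1-\eta}$, and put $Y=2^t$. Let
$r\ge24/\eta$ be the least integer such that
$(\eta r^2/200)\log_2B\ge8t/\varepsilon^2$. Then
\begin{equation}\label{rsize}
r^2\ll_{\eta,\delta}t/\log L,
\end{equation}
so Lemma \ref{separation} applies. Let $\I=\I_t$ be the set it provides.

\begin{claim}\label{mainclaim}
Let $0\le z<M-\max\I$ be an integer. Let $E$ be the set of $s\in[0,\sigma]$ for
which there is $\xi(s)\in[Y,2Y]$ such that at least $4\varepsilon|\I|$ of the
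blocks $V_{z+p}$, $p\in\I$, are biased for $(s,\xi(s))$. Then $E$ has measure at
most $L^{-6}$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{core} from Claim \ref{mainclaim}]
Suppose that \eqref{corebound} fails for some $s$, $\xi$ and $L'$. By
conjugation we may assume $\xi>0$, and then $\xi L^2\in[2^t,2^{t+1}]$ for some
$t$ as above. Splitting the sum into blocks, we see that at least $\delta M/2$
blocks are biased for $(s,\xi L^2)$. Since $\max\I_t\le\delta M/4$, for each
$p\in\I_t$ there are at least $\delta M/4$ values $0\le z<M-\max\I_t$ such that
$V_{z+p}$ is biased. By averaging, $s$ belongs to the set $E$ of the claim for
some $z$. There are at most $2L^2$ pairs $(t,z)$, so the set of such $s$ has
measure at most $2L^{-4}\le L^{-3}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{mainclaim}]
Let $\bn$ be uniform on $\prod_{p\in\I}V_{z+p}$, and let $\Phi=\Phi_{\bn}$. By
Lemma \ref{separation}, $\Phi$ determines $\bn$, so
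\[
h:=H(\Phi)=|\I|\log_2B\ge8t/\varepsilon^2.
\]
Put
\[
\lambda=\lceil10\log_2L\rceil,\qquad
\kappa=\big\lfloor\sqrt{t/(R\lambda)}\big\rfloor,\qquad
a=\kappa^2\lambda,\qquad\rho=C_1r.
\]
If $A$ is large in terms of $k_0$ and $R$, then $\kappa\ge k_0$ and
$t/2\le Ra\le t\le h$. By \eqref{rsize},
$\rho\ll_{\eta,\delta}\sqrt R\,\kappa$. Lemma \ref{separation} gives
\eqref{sephyp}, so Theorem \ref{descent} applies, and its bound is
$O_{\eta,\delta}(h(k_0^{-1/2}+k_0R^{-1/2}))$. We can therefore fix $k_0$, and
then $R$, so that
\begin{equation}\label{upper}
H(\Phi\mid Z_s(a,Ra))\le\varepsilon^2h/4
\end{equation}
for all $s\in[0,\sigma]$ outside a set of measure at most $L^{-8}$.

Suppose that $E$ has measure greater than $L^{-6}$, and remove from it the
points where \eqref{upper} fails. The remainder has relative measure at least
$L^{-6}/(4\sigma)$ in some interval of length $2^{-a}$. Choose a point $s_0$ of
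this part of $E$ sufficiently close to its infimum. Then $s_0$ satisfies
\eqref{upper}, and the set of $x\in[0,1)$ with $s_x:=s_0+2^{-a}x\in E$ has
measure at least $L^{-7}$.

By the pigeonhole principle, there are $\I'\subseteq\I$ with
$m:=|\I'|\ge4\varepsilon|\I|$, and a set $E_0\subseteq[0,1)$ of measure at least
$L^{-7}2^{-|\I|}$, such that $V_{z+p}$ is biased for $(s_x,\xi(s_x))$ whenever
$p\in\I'$ and $x\in E_0$. Let $c=c(4R)$ be given by Lemma \ref{fewpolys}. By
\eqref{rsize} we have $|\I|=o(t)$. So, if $A\ge14/c$ and $L$ is large,
\[
L^{-7}2^{-|\I|}\ge Y^{-c}\qquad\text{and}\qquad\varepsilon^m\ge Y^{-c}.
\]

Let $\Omega=\prod_{p\in\I'}V_{z+p}$. For $\bn^*\in\Omega$, let $P_{\bn^*}$ be
the Taylor polynomial of degree $4R$ at $0$ of the function
$x\mapsto\Phi_{\bn^*}(s_x)$. Its coefficients lie in $[-1,1]$, and on $[0,1]$ it
differs from this function by at most $2^{-4Ra}\le Y^{-2}$. For $x\in E_0$
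choose $w(x)$ of modulus $1$ so that
\[
w(x)\,\E_{\bn^*\in\Omega}e\big(\xi(s_x)\Phi_{\bn^*}(s_x)\big)
=\prod_{p\in\I'}\big|\E_{n\in V_{z+p}}e(\xi(s_x)f_n(s_x))\big|
\ge(4\varepsilon)^m.
\]
Let $E'\subseteq E_0$ be given by Lemma \ref{fewpolys}. Averaging over $E'$, we
get
\[
\E_{\bn^*\in\Omega}\big|\E_{x\in E'}w(x)e(\xi(s_x)P_{\bn^*}(x))\big|
\ge(4\varepsilon)^m-O(1/Y)\ge2\varepsilon^m.
\]
Let $\mathcal G$ be the set of $\bn^*$ for which the inner average has modulus
at least $\varepsilon^m$. Then $|\mathcal G|\ge(\varepsilon B)^m$. By Lemma
\ref{fewpolys}, the polynomials $P_{\bn^*}$ with $\bn^*\in\mathcal G$ lie in
$Y^2$ balls of radius $1/Y$.

Couple $(n_p)_{p\in\I'}$ with a uniform element $\bn^*$ of $\mathcal G$ as in
Lemma \ref{coupling}. Draw the remaining coordinates of $\bn$ independently, and
append them to $\Theta$. For large $L$,
\[
H(\Phi\mid\Theta)=H(\bn\mid\Theta)\ge\frac\varepsilon4m\log_2B\ge\varepsilon^2h.
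\]
Now $\Theta$ determines the function $\Phi-\Phi_{\bn^*}$. The coordinates of
$Z=Z_{s_0}(a,Ra)$ are the integer parts of $2^{Ra}$ times the first $R+1$ Taylor
coefficients of $x\mapsto\Phi(s_x)$, and $2^{Ra}\le Y$. So, given $\Theta$, the
variable $Z$ takes at most $3^{R+1}Y^2\le2^{4t}$ values. Therefore
\[
H(\Phi\mid Z)\ge H(\Phi\mid\Theta)-H(Z\mid\Theta)
\ge\varepsilon^2h-4t\ge\varepsilon^2h/2.
\]
This contradicts \eqref{upper} at $s_0$.
\end{proof}

\section{Functions for which the density theorem fails}\label{SecObstruction}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Let $S=\{\lfloor\alpha(n)\rfloor:n\in\N\}$ and $g=\log\alpha$. From $g^2\gg x$
we get $|S\cap[1,X]|\ll(\log X)^2$. By L'H\^opital's rule we also get
$g'\gg1/g$, so there is $C$ such that $|S\cap(X,2X]|\le C\log X$ for large $X$.

We first work at a single large scale $X$. Fix an integer $Q$ such that
$J:=\lceil4C\log Q\rceil\le Q/20$. Divide $S\cap(X,2X]$ into sets
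$S_1,\dots,S_J$, each of size at most $(\log X)/(2\log Q)$. Since
$Q^{|S_j|}\le\sqrt X$, Dirichlet's theorem gives integer multiples $\xi_j$ of
$X^{-2/3}$ such that
\[
X^{-2/3}\le\xi_j\le X^{-1/6},\qquad\|\xi_jm\|\le1/Q\quad(m\in S_j).
\]
For each $j$, the proportion of integers $x\in(X/2,X]$ with $\|2\xi_jx\|\le2/Q$
is $4/Q+o(1)$. So at least $X/4$ of these integers satisfy $\|2\xi_jx\|>2/Q$ for
every $j$. Among them there is a set $A_X$ of size at least $X/(4Q^J)$ on which
each $\xi_jx$ stays in an arc of length $1/Q$ modulo $1$. For $x,y\in A_X$ and
every $j$,
\[
\|\xi_j(x+y)\|\ge\|2\xi_jx\|-\|\xi_j(x-y)\|>1/Q.
\]
Hence $A_X+A_X$ does not meet $S$.

Finally, take a rapidly increasing sequence $(X_i)$. Remove from $A_{X_i}$ every
$x$ such that $x+y\in S$ for some positive integer $y\le X_{i-1}$. This removes
$O(X_{i-1}(\log X_i)^2)=o(X_i)$ elements. The union $A$ of the remaining sets
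satisfies $\overline d(A)\ge1/(4Q^J)$ and $(A+A)\cap S=\varnothing$.
\end{proof}

\begin{thebibliography}{GGW22}

\bibitem[BH24]{BH24} T. B\'enard and W. He, \emph{Multislicing and effective
equidistribution for random walks on some homogeneous spaces}, preprint, 2024.

\bibitem[BHZ25]{BHZ25} T. B\'enard, W. He and H. Zhang, \emph{Khintchine
dichotomy and Schmidt estimates for self-similar measures on $\R^d$},
arXiv:2508.09076.

\bibitem[BPR26]{BPR} V. Bergelson, H. Pan and S. Rodr\'iguez-Mart\'in, \emph{An
ergodic approach to equations of the form $x+y=\lfloor\alpha(n)\rfloor$},
arXiv:2609.20727.

\bibitem[BEK99]{BEK99} P. Borwein, T. Erd\'elyi and G. K\'os,
\emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. 79 (1999),
22--46.

\bibitem[Bos81]{B81} M. Boshernitzan, \emph{An extension of Hardy's class $L$ of
``orders of infinity''}, J. Analyse Math. 39 (1981), 235--255.

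\bibitem[Bos94]{B94} M. Boshernitzan, \emph{Uniform distribution and Hardy
fields}, J. Anal. Math. 62 (1994), 225--240.

\bibitem[BP98]{BP98} J. Br\"udern and A. Perelli, \emph{Goldbach numbers in
sparse sequences}, Ann. Inst. Fourier 48 (1998), 353--378.

\bibitem[vdC29]{vdC29} J. G. van der Corput, \emph{Neue zahlentheoretische
Absch\"atzungen II}, Math. Z. 29 (1929), 397--426.

\bibitem[DMW26]{DMW} L. Daskalakis, M. Mirek and M. Wierdl, \emph{Pointwise
ergodic theorems along sequences of intermediate growth}, arXiv:2609.13626.

\bibitem[ES77]{ES77} P. Erd\H os and A. S\'ark\"ozy, \emph{On differences and
sums of integers II}, Bull. Greek Math. Soc. 18 (1977), 204--223.

\bibitem[ES78]{ES78} P. Erd\H os and A. S\'ark\"ozy, \emph{On differences and
sums of integers I}, J. Number Theory 10 (1978), 430--450.

\bibitem[ESS89]{ESS89} P. Erd\H os, A. S\'ark\"ozy and V. T. S\'os, \emph{On a
conjecture of Roth and some related problems I}, in Irregularities of
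Partitions, Springer, 1989, 47--59.

\bibitem[GGW22]{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection
problem for fractal sets in $\R^n$}, arXiv:2211.09508.

\bibitem[GK91]{GK91} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method
of Exponential Sums}, Cambridge University Press, 1991.

\bibitem[Kar71]{Ka71} A. A. Karatsuba, \emph{Estimates for trigonometric sums by
Vinogradov's method, and some applications}, Trudy Mat. Inst. Steklov. 112
(1971), 241--255.

\bibitem[KS06]{KS06} A. Khalfalah and E. Szemer\'edi, \emph{On the number of
monochromatic solutions of $x+y=z^2$}, Combin. Probab. Comput. 15 (2006),
213--227.

\bibitem[Kok35]{Ko35} J. F. Koksma, \emph{Ein mengentheoretischer Satz \"uber
die Gleichverteilung modulo Eins}, Compositio Math. 2 (1935), 250--258.

\bibitem[PS07]{PS07} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of
averages over curves and bounds for associated maximal operators}, Amer. J.
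Math. 129 (2007), 61--103.

\bibitem[Vau97]{Va97} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd
ed., Cambridge University Press, 1997.

\end{thebibliography}
\end{document}
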